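\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\car}{\curvearrowright}
\newcommand{\bt}{\mathbin{\bar\otimes}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{mprop}[main]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
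\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Coinduced actions with a finite base]{W$^*$-superrigidity for actions coinduced from subgroups with a finite base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an icc group having an infinite normal subgroup with the relative property (T), and let $\Sigma$ be any subgroup finitely many of whose conjugates intersect trivially. We show that every action of $\Gamma$ coinduced from $\Sigma$ is W$^*$-superrigid. This removes both the amenability and the almost malnormality of $\Sigma$ from a theorem of Drimbe. The statement becomes false if one only asks that all conjugates of $\Sigma$ together intersect trivially. We also extend Drimbe's theorem on groups which are measure equivalent to a product.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

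\subsection{Introduction.}
A free ergodic probability measure preserving (pmp) action $\Gamma\car X$ of a countable group is {\it W$^*$-superrigid} if every free ergodic pmp action $\Lambda\car Y$ with $L^\infty(Y)\rtimes\Lambda\cong L^\infty(X)\rtimes\Gamma$ is conjugate to it. By \cite{Si55}, this follows from two properties. The first is {\it OE-superrigidity}: every free action orbit equivalent to $\Gamma\car X$ is conjugate to it. The second is {\it uniqueness of the group measure space Cartan subalgebra}: whenever $L^\infty(X)\rtimes\Gamma=L^\infty(Y)\rtimes\Lambda$, the algebras $L^\infty(X)$ and $L^\infty(Y)$ are unitarily conjugate.

After the first examples \cite{Pe09,PV09}, Ioana proved that Bernoulli actions of property (T) groups with infinite conjugacy classes (icc) are W$^*$-superrigid \cite{Io10}. His method was extended to product groups in \cite{IPV10}, to mixing Gaussian actions in \cite{Bo12}, and to coinduced actions in \cite{Dr17}.

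\medskip
{\bf Theorem} (Drimbe, \cite{Dr17}). Let $\Gamma$ be an icc group which either has an infinite normal subgroup with the relative property (T), or is non-amenable and measure equivalent to a product of two infinite groups. If $\Sigma<\Gamma$ is amenable and almost malnormal, then all actions of $\Gamma$ coinduced from $\Sigma$ are W$^*$-superrigid.
\medskip

Very recently, Zhao proved Popa's conjecture that Bernoulli crossed products of non-amenable groups have a unique Cartan subalgebra \cite{Zh26}; see also \cite{Dr26} for inner amenable groups. This settles the uniqueness question when $\Sigma=\{e\}$. Uniqueness is also known for all free ergodic actions of certain groups, such as non-elementary hyperbolic groups \cite{PV12}. For general property (T) groups and infinite $\Sigma$, we know of no result beyond the theorem above. On the other hand, OE-superrigidity holds for all free actions of an icc property (T) group coinduced from a subgroup of infinite index \cite{Dr15}. It is therefore natural to ask which assumptions on $\Sigma$ are really needed.

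\subsection{Statement of the main results.}
Let $\Sigma<\Gamma$ be countable groups and put $I=\Gamma/\Sigma$. We write $\Sigma_i$ for the stabilizer of $i\in I$, and $\Sigma_J=\bigcap_{i\in J}\Sigma_i$ for $J\subset I$.

\begin{definition}
Let $\Sigma\car(X_0,\mu_0)$ be a pmp action on a standard probability space, which is always assumed not to be a single atom. Choose a section $\phi:I\to\Gamma$. The {\it coinduced action} of $\Gamma$ on $X=X_0^I$ is given by $(gx)_{gi}=\big(\phi(gi)^{-1}g\phi(i)\big)x_i$.
\end{definition}

\begin{definition}
We say that $\Sigma$ has a {\it finite base} if $\Sigma_F=\{e\}$ for some finite set $F\subset I$. In other words, finitely many conjugates of $\Sigma$ intersect trivially.
\end{definition}

If $\Gamma$ is icc, it is enough that some $\Sigma_F$ be finite, because $\Gamma$ has no non-trivial finite normal subgroup. An infinite index subgroup is {\it almost malnormal} if $\Sigma_J$ is finite for {\it every} $J$ of large enough cardinality. Thus, almost malnormal subgroups of icc groups have a finite base.

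\begin{main}\label{A}
Let $\Gamma$ be an icc group having an infinite normal subgroup with the relative property (T). Let $\Sigma<\Gamma$ be any subgroup with a finite base. Then every action of $\Gamma$ coinduced from $\Sigma$ is W$^*$-superrigid.
\end{main}

\begin{example}
Theorem \ref{A} applies to $\Sigma=SL_n(\mathbb Z)$ inside $\mathbb Z^n\rtimes SL_n(\mathbb Z)$, $n\ge2$, and to the stabilizer of a primitive vector inside $SL_n(\mathbb Z)$, $n\geq 3$ odd. These subgroups are neither amenable nor almost malnormal.
\end{example}

For groups which are measure equivalent to a product we use the following condition. It holds if $\Sigma$ is amenable, and also if $\Sigma$ is almost malnormal.
\begin{equation}\label{H}
\text{There is $\kappa\ge1$ such that $\Sigma_J$ is amenable whenever $|J|\ge\kappa$.}
\end{equation}

\begin{main}\label{B}
Let $\Gamma$ be a non-amenable icc group measure equivalent to a product of two infinite groups. Let $\Sigma<\Gamma$ have a finite base and satisfy \eqref{H}. Then every action of $\Gamma$ coinduced from $\Sigma$ is W$^*$-superrigid.
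\end{main}

Both theorems rest on the following result, in which $\Gamma$ need not be icc and no subgroup is assumed to be normal.

\begin{main}\label{C}
Let $\Sigma<\Gamma$ have a finite base and let $\Gamma\car X$ be coinduced from $\Sigma$. Assume one of the following:
\begin{enumerate}
\item $\Gamma$ has an infinite subgroup with the relative property (T);
\item $\Gamma$ has a non-amenable subgroup which is measure equivalent to a product of two infinite groups, and \eqref{H} holds.
\end{enumerate}
Then $L^\infty(X)\rtimes\Gamma$ has a unique group measure space Cartan subalgebra, up to unitary conjugacy.
\end{main}

\begin{mcor}\label{D}
Let $\Gamma$ be a lattice in a connected semisimple Lie group $G$ with trivial center, no compact factors and real rank at least two. Let $\Sigma<\Gamma$ be amenable or, if $G$ is simple, any subgroup which is not Zariski dense. Then every action of $\Gamma$ coinduced from $\Sigma$ is W$^*$-superrigid.
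\end{mcor}

One might hope to replace the finite base by faithfulness of $\Gamma\car I$. This is impossible, even for amenable $\Sigma$.

\begin{mprop}\label{E}
For each of the following, there are an icc group $\Gamma$, an amenable subgroup $\Sigma$ with $\Sigma_I=\{e\}$ and a free ergodic coinduced action $\Gamma\car X$ with the stated properties.
\begin{enumerate}
\item $\Gamma$ is the product of an infinite property (T) group and another infinite group, and the action is not W$^*$-superrigid.
\item $\Gamma$ has property (T), and $L^\infty(X)\rtimes\Gamma$ has two group measure space Cartan subalgebras which are not unitarily conjugate.
\end{enumerate}
\end{mprop}

\begin{remark}
Unlike \cite{Zh26}, we do not obtain uniqueness among all Cartan subalgebras. We also leave open whether \eqref{H} can be dropped from Theorem \ref{B}.
\end{remark}

\subsection{Comments on the proof of Theorem \ref{C}.}
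Write $M=A\rtimes\Gamma=B\rtimes\Lambda$, where $A=L^\infty(X)$, and let $\Delta(bv_\lambda)=bv_\lambda\otimes v_\lambda$ be the comultiplication of \cite{PV09}. The proofs in \cite{Io10,IPV10,Dr17} first conjugate $\Delta(L(\Gamma))$ into $L(\Gamma)\bt L(\Gamma)$. In \cite{Dr17}, amenability of $\Sigma$ serves to prevent this algebra from embedding into $M\bt(A\rtimes\Sigma)$.

We never locate $\Delta(L(\Gamma))$. We use $\Delta$ only to find many unitaries $v_\lambda$ on which the tensor length deformation converges uniformly. Our main technical result, Theorem \ref{dich}, concerns an arbitrary Cartan subalgebra $B$ and needs no rigidity of $\Gamma$. It says that if $B\nprec A$, then such sets of normalizers of $B$ are very small.

The starting point is that $B$ commutes with $vBv^*$ when $v$ normalizes $B$. This is also the basis of Ioana's dichotomy for abelian algebras \cite{Io10}, where $v$ lies in the group algebra. We exploit it by resampling a single coordinate of $X$ inside a suitable part of the ultrapower of $M$. Operators on an ultrapower which modify only some Bernoulli coordinates appear, for another purpose, in \cite{Dr26}.

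\section{Preliminaries}

\subsection{Terminology and intertwining.}
For a von Neumann subalgebra $P$ of a tracial von Neumann algebra $(M,\tau)$, we denote by $\cU(P)$ the unitary group, by $\cN_M(P)$ the normalizer and by $E_P$ the conditional expectation. A unitary representation is {\it tempered} if it is weakly contained in the regular one.

Let $M$ be separable. By \cite[Theorem 2.1 and Corollary 2.3]{Po03}, the following conditions on $P,Q\subset M$ are equivalent, and are abbreviated $P\prec Q$.
\begin{itemize}
\item There are projections $p\in P$, $q\in Q$, a unital $*$-homomorphism $\varphi:pPp\to qQq$ and a non-zero partial isometry $w\in qMp$ with $wx=\varphi(x)w$ for all $x\in pPp$.
\item No sequence $u_n\in\cU(P)$ satisfies $\|E_Q(xu_ny)\|_2\to0$ for all $x,y\in M$.
\end{itemize}
Two Cartan subalgebras of a II$_1$ factor with $B\prec A$ are unitarily conjugate \cite[Theorem A.1]{Po01}.

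We will also use Neumann's lemma: if all orbits of a group action are infinite, any finite set can be translated off any other finite set.

\subsection{Coinduced actions with a finite base.}

\begin{assumption}\label{ass}
Until Section \ref{sharp}, $\Gamma$ is infinite, $F\subset I$ is finite with $\Sigma_F=\{e\}$, and $\Gamma\car X$ is coinduced from $\Sigma$. We put $A=L^\infty(X)$, $M=A\rtimes\Gamma$ and $Q_i=A\rtimes\Sigma_i$. We denote by $u_g$ the canonical unitaries, and write $\sigma_g=\operatorname{Ad}u_g$. For $J\subset I$, the functions of the coordinates in $J$ form the subalgebra $A_J\subset A$.
\end{assumption}

The set $I$ is infinite, so all actions coinduced from $\Sigma$ are weakly mixing, by Neumann's lemma. For $S\subset\Gamma$, let $P_S$ be the projection of $L^2(M)$ onto $\bigoplus_{g\in S}u_gL^2(A)$.

\begin{lemma}\label{free}
Let $i\in I$ and $g\neq e$. For almost every $x$, the points $gx$ and $x$ differ at some coordinate other than $i$. In particular, the action is free.
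\end{lemma}

\begin{proof}
The element $g$ moves a point in every translate of $F$, hence infinitely many points. Choose infinitely many disjoint two-point sets $\{j,gj\}$ avoiding $i$. The events $(gx)_{gj}=x_{gj}$ are independent, and each has probability at most $\sup_s\mu_0(\{s\})<1$.
\end{proof}

The projections $z_H$ in the next proof are modelled on \cite{HPV10}.

\begin{lemma}\label{QtoA}
If $B\subset M$ is a Cartan subalgebra and $B\prec Q_i$ for some $i\in I$, then $B\prec A$.
\end{lemma}

\begin{proof}
For $H<\Gamma$, let $V_H$ be the closed subspace of all $\xi\in L^2(M)$ with
$$\inf_{K\subset\Gamma\text{ finite}}\ \sup_{b\in\cU(B)}\|(1-P_{KH})b\xi\|=0.$$
By Popa's criterion, $V_H\ne0$ if and only if $B\prec A\rtimes H$. The space $V_H$ is a right $A$-module. It is also invariant under left multiplication by $v\in\cN_M(B)$: write $bv\xi=v(v^*bv)\xi$ and approximate $v$ by contractions with finite Fourier support. Hence $V_H=L^2(M)z_H$ for a projection $z_H\in A'\cap M=A$.

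The definition gives $z_{gHg^{-1}}=\sigma_g(z_H)$ and $z_{H\cap H'}=z_Hz_{H'}$, as well as $z_H\le z_{H'}$ if $[H:H\cap H']<\infty$. The projections $z_j:=z_{\Sigma_j}$ are therefore non-zero and have equal traces. Let $C_j\subset I$ be the union of the finite $\Sigma_j$-orbits. Since $z_j$ is $\Sigma_j$-invariant, Neumann's lemma shows that $z_j\in A_{C_j}$. If $k\in C_j$, then $z_j\le z_k$, and so $z_j=z_k$. Thus $z_j$ depends only on the coordinates in $\{k:z_k=z_j\}$. It follows that the distinct projections among the $z_j$ are independent. Hence $z_{\{e\}}=\prod_{j\in F}z_j\ne0$.
\end{proof}

\subsection{The resampling deformation.}
We identify $L^2(M)$ with $L^2(X;\ell^2\Gamma)$ by sending $u_ga$ to $x\mapsto a(x)\delta_g$. Left multiplication by $y\in M$ is then given by a field of operators $y(x)$ on $\ell^2\Gamma$. Here $u_k(x)\delta_g=\delta_{kg}$, and $a\in A$ multiplies $\delta_g$ by $a(gx)$.

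Let $\Pi_j$ be the projection which integrates out the coordinate $x_j$. For finite $W\subset I$, put $R_W=\prod_{j\notin W}\Pi_j$. For $0<\rho<1$, the tensor length deformation is
$$T_\rho=\prod_{j\in I}\big(\rho+(1-\rho)\Pi_j\big).$$
It acts as $\rho^{|S|}$ on the range of $R_S\prod_{j\in S}(1-\Pi_j)$, whose vectors are said to have {\it support} $S$ and {\it length} $|S|$. Consequently,
\begin{equation}\label{energy}
\sum_{j\in I}\|(1-\Pi_j)T_\rho\xi\|^2\le\Big(\sup_n n\rho^{2n}\Big)\|\xi\|^2.
\end{equation}

We dilate $T_\rho$ by resampling coordinates, as is also done in \cite{Zh26}. Let $\tilde X$ be the space of triples $(x,x',\varepsilon)\in X\times X\times\{0,1\}^I$, with the product measure for which $\varepsilon_j=1$ has probability $1-\rho$. The diagonal action on $\tilde X$ is again coinduced from $\Sigma$. Put $\tilde A=L^\infty(\tilde X)$ and $\tilde M=\tilde A\rtimes\Gamma$, and view $M\subset\tilde M$ through the coordinate $x$. Replacing $x_j$ by $x'_j$ whenever $\varepsilon_j=1$ defines a second factor map $\tilde X\to X$. It gives a trace preserving embedding $\iota_\rho:M\to\tilde M$ with $E_M\iota_\rho=T_\rho$. Put
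$$\ell_\rho(y)=\|\iota_\rho(y)-y\|_2=\big(2\langle(1-T_\rho)y,y\rangle\big)^{1/2}.$$
Then $\ell_\rho(y)$ decreases to $0$ as $\rho\to1$. Moreover, $\ell_\rho(y^*)=\ell_\rho(y)$ and $\ell_\rho(yz)\le\|y\|\ell_\rho(z)+\ell_\rho(y)\|z\|$.

\begin{definition}
A bounded subset of $M$ is {\it rigid} if $\ell_\rho\to0$ uniformly on it as $\rho\to1$. It is {\it tight} if $P_K\to1$ uniformly on it in $\|\cdot\|_2$ as the finite sets $K$ increase to $\Gamma$.
\end{definition}

Products of two rigid sets are rigid. If $N$ is a tracial von Neumann algebra, we use the same notation and terminology in $N\bt M$, with all maps acting on the second factor.

\section{Resampling one coordinate in the ultrapower}

\subsection{The algebra $\cM$.}
Fix a free ultrafilter $\omega$ on $\mathbb N$. Operators on $L^2(M)$ act on the Hilbert space ultrapower $L^2(M)^\omega\supset L^2(M^\omega)$, and we keep the same names for them. Define
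$$\cM=\{(y_n)\in M^\omega:\ \lim_{\rho\to1}\lim_{n\to\omega}\ell_\rho(y_n)=0\},\qquad\cL=L^2(\cM).$$
Then $\cM$ is a von Neumann algebra. It contains $M$ and every sequence taken from a rigid set. It is invariant under $T_\rho$, and $T_\rho\xi\to\xi$ for $\xi\in\cL$. By \eqref{energy}, for each $\xi\in\cL$ and $\epsilon>0$ there is a finite $W\subset I$ such that
\begin{equation}\label{tail}
\Big\|\xi-\prod_{j\in W'}\Pi_j\xi\Big\|\le\epsilon\quad\text{for all finite }W'\subset I\setminus W.
\end{equation}

Put $\cA=\cM\cap A^\omega$ and $\cQ_i=\cM\cap Q_i^\omega$. Since $E_A$ and $E_{Q_i}$ commute with $T_\rho$, they induce the conditional expectations of $\cM$ onto $\cA$ and $\cQ_i$. Let $\cM_0=\cA\rtimes\Gamma\subset\cM$. On $L^2(M)^\omega$ we define the commuting projections
$$e_{j,i}=P_{\{g\,:\,gi=j\}},\qquad f_{i,K}=\sum_{j\in K}e_{j,i},\qquad f_i=\sum_{j\in I}e_{j,i},\qquad f=\sum_{g\in\Gamma}P_{\{g\}}.$$
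Here $K\subset I$ is finite, and the infinite sums are taken {\it after} passing to the ultrapower. All these projections preserve $\cL$, and $f\cL=L^2(\cM_0)$. The space $f_i\cL$ is the closed span of $M\cQ_i$. It is therefore a left $\cM_0$-module and a right $\cQ_i$-module. Since $\Sigma_F=\{e\}$,
\begin{equation}\label{base}
f=\prod_{i\in kF}f_i\quad\text{for every }k\in\Gamma.
\end{equation}

For the rest of this section fix $i\in I$. Let $\cB=\langle\cM,e_{i,i}\rangle\subset\mathbb B(\cL)$ be the basic construction of $\cQ_i\subset\cM$. It is the commutant of the right action of $\cQ_i$, and it carries the usual semifinite trace $\Tr$. Let $\cI=\{H\in\cB:\|H\|_{2,\Tr}<\infty\}$. Viewing $y\in\cM$ as a vector, we have
\begin{equation}\label{HS}
\|H(y)\|\le\|H\|_{2,\Tr}\|y\|.
\end{equation}
For a von Neumann subalgebra $D\subset\cM$, let $p_i(D)$ be the supremum of the directed family of finite trace projections in $D'\cap\cB$. Put $q_i(D)=1-p_i(D)$. This projection is central in $D'\cap\cB$, and $Hq_i(D)=0$ for all $H\in D'\cap\cI$.

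\begin{lemma}\label{wm}
Let $B\subset M$ be a von Neumann subalgebra with $B\nprec Q_i$. Let $\theta:\cU(B)\to\cU(D)$ be a homomorphism, and let $w\in\cM$ satisfy $wb=\theta(b)w$ for all $b\in\cU(B)$. Then $wM\subset q_i(D)\cL$.
\end{lemma}

\begin{proof}
Choose $b_n\in\cU(B)$ with $\|E_{Q_i}(xb_ny)\|_2\to0$ for $x,y\in M$. Then $e_{j,i}b_n\to0$ strongly on $f_i\cL$, for every $j$. If $p\le f_i$ is a finite trace projection in $B'\cap\cB$, then $\Tr(pe_{j,i})=\Tr(pb_n^*e_{j,i}b_n)\to0$, so $p=0$. Thus $f_i\le q_i(B)$.

Now let $p\in D'\cap\cB$ be a finite trace projection. Then $w^*pw\in B'\cap\cI$, so this operator vanishes on $f_i\cL\supset M$. Hence $p$ vanishes on $wM$.
\end{proof}

\subsection{The derivation $\delta$.}
For $x\in X$ and $s\in X_0$, let $x^s$ be the point obtained from $x$ by replacing $x_i$ with $s$. Put $\cH=L^2(X\times X_0;\ell^2\Gamma)$, and regard $L^2(M)$ as the subspace of functions which do not depend on $s$. There are two normal representations of $M$ on $\cH$, given by the fields
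$$\pi(y)=y(x),\qquad\pi'(y)=y(x^s).$$
Let $\cL'\subset\cH^\omega$ be the closure of the space of vectors $(\xi_n)$ for which there is $C$ with $\|\pi'(y)\xi_n\|\le C\|y\|_2$ for all $y\in M$ and all $n$. Then $\pi'$ induces a normal representation of $M^\omega$ on $\cL'$.

\begin{lemma}\label{normal}
We have $\cL\subset\cL'$.
\end{lemma}

\begin{proof}
Since $\bigcup_\rho T_\rho(\cM)$ is dense in $\cL$, it suffices to prove that
$$\|\pi'(y)T_\rho(z)\|\le(1-\rho)^{-1}\|y\|_2\|z\|\quad\text{for }y,z\in M.$$
After exchanging $x_i$ and $s$, the left side becomes $\|\pi(y)\zeta\|$, where $\zeta(x,s)$ is the value of the vector $T_\rho(z)$ at $x^s$. Define $\zeta_0$ in the same way, omitting the factor with index $i$ from $T_\rho$. Then $\zeta=\rho\zeta_0+(1-\rho)\int\zeta_0\,d\mu_0(s)$. Integration in $s$ commutes with $\pi(y)$, so $\|\pi(y)\zeta\|\le\|\pi(y)\zeta_0\|$.

In $L^2(\tilde M)=L^2(\tilde X;\ell^2\Gamma)$, conditioning the vector $\iota_\rho(z)1_{\{\varepsilon_i=1\}}$ on the variables $(x,x'_i)$ gives $(1-\rho)\zeta_0(x,x'_i)$. This conditioning commutes with left multiplication by $M$. Therefore $(1-\rho)\|\pi(y)\zeta_0\|\le\|y\,\iota_\rho(z)\|_2\le\|y\|_2\|z\|$.
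\end{proof}

For $y\in\cM$ we may now define $\delta(y):\cL\to\cL'$ by $\delta(y)\xi=\pi'(y)\xi-y\xi$. For fixed $\xi$, the map $y\mapsto\delta(y)\xi$ is $\|\cdot\|_2$-continuous on bounded sets. Also,
\begin{equation}\label{leibniz}
\delta(yz)\xi=\pi'(y)\delta(z)\xi+\delta(y)z\xi.
\end{equation}

\begin{lemma}\label{delta}
For $y\in\cM$, the operator $H(y)=\delta(y)^*\delta(y)$ belongs to $\cB$. Moreover:
\begin{enumerate}
\item $H(y)\in\cI$ if $y\in T_\rho(\cM)$;
\item $H(y)$ commutes with $\cA$ if $y\in\cA$;
\item $\delta(y)(1-f_i)=0$ if $y\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=(y_n)$. Then $\langle H(y)\xi,\eta\rangle=\lim_\omega\langle H_n\xi_n,\eta_n\rangle$, where $H_n$ is the operator on $L^2(M)$ given by the field $\int|y_n(x^s)-y_n(x)|^2\,d\mu_0(s)$. Resampling the coordinate $i$ is $\Sigma_i$-equivariant, so $H_n$ commutes with the right action of $Q_i$. Hence $H(y)\in\cB$. If $y_n\in A$, this field is diagonal, which proves (2).

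(1) The trace of $H_n$ in the basic construction of $Q_i\subset M$ is
$$\sum_{k\in\Gamma/\Sigma_i}\langle H_nu_k,u_k\rangle=2\sum_{k\in\Gamma/\Sigma_i}\|(1-\Pi_i)(y_nu_k)\|^2=2\sum_{j\in I}\|(1-\Pi_j)y_n\|^2.$$
Take representatives $y_n=T_\rho(y'_n)$ with $(y_n')$ bounded. By \eqref{energy} and $\|H_n\|\le4\|y_n\|^2$, the norms $\|H_n\|_{2,\Tr}$ are bounded by some $C$. Passing to the limit, we get $|\Tr(H(y)S)|\le C\|S\|_{2,\Tr}$ for all $S$ in the $*$-algebra spanned by $\cM e_{i,i}\cM$. Hence $\|H(y)S\|_{2,\Tr}\le C\|S\|$ for such $S$. Letting $S\to1$ strongly with $\|S\|\le1$ gives $H(y)\in\cI$.

(3) We have $\delta(u_g)=0$, and $\delta(a)=\delta(a)e_{j,i}$ for $a\in A_{\{j\}}$. These elements generate $M$, which commutes with $f_i$. The claim follows from \eqref{leibniz} and continuity.
\end{proof}

\subsection{Flat vectors.}
Let $D\subset\cM$ be a von Neumann subalgebra. We call $\xi\in\cL$ {\it flat for $D$} if $\delta(d)\xi=0$ for all $d\in D$. Informally, the action of $D$ on $\xi$ does not depend on $x_i$. By \eqref{leibniz}, a flat vector satisfies
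\begin{equation}\label{flat}
\delta(y)d\xi=\delta(yd)\xi\quad\text{for }y\in\cM,\ d\in D.
\end{equation}
So the flat vectors form a $D$-invariant subspace, which equals $\bigcap_{d\in D}\ker H(d)$. The projection $r_i(D)$ onto this subspace thus lies in $D'\cap\cB$, and commutes with $q_i(D)$.

\begin{lemma}\label{decay}
Let $\theta_1,\theta_2:\mathcal G\to\cU(D)$ be group homomorphisms, each with image generating $D$. Let $\xi\in q_i(D)\cL$ be flat for $D$, and let $y_1,y_2\in\cM$. Then
$$\inf_{b\in\mathcal G}\big(\|\delta(y_1)\theta_1(b)\xi\|^2+\|\delta(y_2)\theta_2(b)\xi\|^2\big)=0.$$
\end{lemma}

\begin{proof}
By \eqref{flat} and continuity, $\|\delta(y_l-T_\rho y_l)d\xi\|\to0$ as $\rho\to1$, uniformly in $d\in\cU(D)$. So we may assume that $H_l:=H(y_l)\in\cI$ for $l=1,2$. Consider the weakly closed convex hull of the pairs $\big(\theta_l(b)^*H_l\theta_l(b)\big)_{l=1,2}$, $b\in\mathcal G$. Its unique element of minimal $\|\cdot\|_{2,\Tr}$ is $\mathcal G$-invariant. Both entries of this element lie in $D'\cap\cI$, so they vanish on $\xi$. This proves the lemma.
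\end{proof}

The next result is the key step. It shows that a conjugate of a Cartan subalgebra $B\nprec Q_i$ really depends on $x_i$.

\begin{proposition}\label{key}
Let $B\subset M$ be a Cartan subalgebra with $B\nprec Q_i$. Let $\theta:\cU(B)\to\cU(\cM)$ be a homomorphism, and put $D=\theta(\cU(B))''$. If $w\in\cM$ satisfies $wb=\theta(b)w$ for all $b\in\cU(B)$, then $r_i(D)$ vanishes on $wM$.
\end{proposition}

\begin{proof}
By Lemma \ref{wm}, it suffices to show that every flat vector $\xi\in q_i(D)\cL$ is orthogonal to $wM$. Let $e$ be the projection of $\cH^\omega$ onto $\cH$. It commutes with $\pi(M)$ and $\pi'(M)$. Put
$$\eta=e(w^*\xi)\in L^2(M),\qquad\eta'=e(\pi'(w^*)\xi)\in\cH.$$
We have to prove that $\eta=0$.

Let $v\in\cN_M(B)$ and $b\in\cU(B)$. Since $bv^*w^*=v^*w^*\theta(vbv^*)$, formula \eqref{flat} gives
$$\pi'(bv^*)\eta'-\pi(bv^*)\eta=e\,\delta(bv^*w^*)\xi=e\,\delta(v^*w^*)\theta(vbv^*)\xi.$$
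Use this for $v$ and for $1$. Lemma \ref{decay} then provides $b_n\in\cU(B)$ such that
$$\|\pi'(b_n)\eta'-\pi(b_n)\eta\|\to0\quad\text{and}\quad\|\pi'(b_nv^*)\eta'-\pi(b_nv^*)\eta\|\to0.$$
A scalar function $c\in L^\infty(X\times X_0)$ commutes with both representations. Hence $\langle c\,\pi(v)\eta,\eta\rangle=\langle c\,\pi(b_n)\eta,\pi(b_nv^*)\eta\rangle$, and likewise for $\pi'$ and $\eta'$. Letting $n\to\infty$, we obtain
\begin{equation}\label{same}
\langle c\,\pi(m)\eta,\eta\rangle=\langle c\,\pi'(m)\eta',\eta'\rangle
\end{equation}
for $m=v$. Since $B$ is regular, \eqref{same} holds for all $m\in M$.

Now take $m\in A$, and view $\eta,\eta'$ as functions of $(x,s,g)\in X\times X_0\times\Gamma$. Then \eqref{same} says that the image of the measure with density $|\eta|^2$ under $(x,s,g)\mapsto(x,s,gx)$ equals the image of the measure with density $|\eta'|^2$ under $(x,s,g)\mapsto(x,s,gx^s)$. So $\eta$ is supported on the set where $x^s\in\Gamma x$. By Lemma \ref{free}, this is the set where $s=x_i$, up to a null set. But $\eta$ does not depend on $s$, and $\mu_0$ is not a single atom. Hence $\eta=0$.
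\end{proof}

\section{Rigid sets of normalizers}

\begin{theorem}\label{dich}
Under Assumption \ref{ass}, let $B\subset M$ be a Cartan subalgebra with $B\nprec A$. Then the following hold.
\begin{enumerate}
\item For all $x,y\in M$, we have $\|E_B(xu_gy)\|_2\to0$ as $g\to\infty$.
\item Every rigid subset of $\cN_M(B)$ is tight.
\item If $(v_n)$ is a weakly null sequence in a rigid subset of $\cN_M(B)$, then $\|R_Wv_n\|_2\to0$ for every finite $W\subset I$.
\end{enumerate}
\end{theorem}

Let $\mathcal V\subset\cU(\cM)$ be the set of elements represented by sequences from rigid subsets of $\cN_M(B)$. An element $v\in\mathcal V$ with $(1-f)v\neq0$ sends some points of $I$ to infinity, with positive probability. We first show that suitable products send all of $F$ to infinity at once.

\begin{lemma}\label{escape}
If $(1-f)y\ne0$ for some $y\in\mathcal V$, then $\prod_{j\in F}(1-f_j)v\neq0$ for some $v\in\mathcal V$.
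\end{lemma}

\begin{proof}
{\bf Claim.} For every $i\in I$ and every non-zero projection $z\in A$, there is $g\in\Gamma$ with $(1-f_i)(yu_gz)\ne0$.

By Neumann's lemma, there are $k_n\in\Gamma$ such that $k_nj\to\infty$ for all $j\in I$. By \eqref{base}, each set $k_nF$ contains a point $j$ with $\|(1-f_j)y\|\ge c:=|F|^{-1/2}\|(1-f)y\|$. After passing to a subsequence and multiplying $k_n$ on the right by a fixed element, we may assume that this point is $k_ni$. Put $\eta_n=(1-f_{k_ni})y$.

Choose $a\in A_W$, with $W$ finite, such that $\|z-a\|_2<c\|a\|_2$. The projections $f_j$ commute with the $\Pi_k$ and with the right action of $A$. By \eqref{tail}, $\eta_n$ is asymptotically independent of the coordinates in $k_nW$. Hence $\liminf_n\|\eta_n\sigma_{k_n}(a)\|\ge c\|a\|_2$. On the other hand, $\|\eta_n\sigma_{k_n}(z-a)\|\le\|y\sigma_{k_n}(z-a)\|_2=\|z-a\|_2$. So for large $n$,
$$\|(1-f_i)(yu_{k_n}z)\|=\|\eta_n\sigma_{k_n}(z)\|>0,$$
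which proves the claim.

We now argue by induction, starting with $J=\emptyset$. Suppose that $J\subset I$ is finite and that $v=(v_m)\in\mathcal V$ satisfies $\xi:=\prod_{j\in J}(1-f_j)v\neq0$. Given $i\notin J$, we look for such an element for $J\cup\{i\}$. We may assume that $\xi\in f_i\cL$, since otherwise $v$ works.

Write $y=(y_n)$. In the basic construction $\langle M,e_{i,i}\rangle\subset\mathbb B(L^2(M))$, take weak limits to define
$$h=\inf_{K}\lim_{n\to\omega}y_n^*(1-f_{i,K})y_n.$$
Then $\langle hm,m\rangle=\|(1-f_i)(ym)\|^2$ for $m\in M$. The common kernel of the operators $hm$, $m\in M$, is a left $M$-module and a right $A$-module. So it equals $L^2(M)z$ for a projection $z\in A$, and $z=0$ by the claim.

The algebra $\langle M,e_{i,i}\rangle$ acts normally on $f_i\cL\cong L^2(M)\otimes_{Q_i}L^2(\cQ_i)$. Hence $hm\xi\neq0$ for some $m\in M$. By regularity we may take $m\in\cN_M(B)$. So there is $c'>0$ such that, for each finite $K\subset I$, some $n$ satisfies $\|(1-f_{i,K})y_nm\xi\|>c'$. Since $y_nm\in M$ commutes with every $f_j$, there is then an index $l$ with
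$$\Big\|\prod_{j\in J\cup\{i\}}(1-f_{j,K})(y_nmv_l)\Big\|>c'.$$
The unitaries $y_nmv_l$ form a rigid subset of $\cN_M(B)$. Choosing one of them for each set $K$ of an exhausting sequence gives the required element of $\mathcal V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
By Lemma \ref{QtoA}, $B\nprec Q_i$ for every $i\in I$. The first three steps are three applications of Proposition \ref{key}.

\smallskip
{\bf Step 1.} {\it We have $B'\cap\cM\subset\cM_0$, and (1) holds.}

Let $w\in B'\cap\cM$. Lemma \ref{delta}(3) gives $r_i(B)\ge1-f_i$. So Proposition \ref{key}, with $\theta=\mathrm{id}$, yields $w\in f_i\cL$ for every $i$. By \eqref{base}, $w\in\cM_0$.

If $g_n\to\infty$ and $x,y\in M$, then $z=(xu_{g_n}y)$ belongs to $\cM$ and is orthogonal to $\cM_0$. The same is true of $E_{B'\cap M^\omega}(z)$, which lies in the closed convex hull of $\{bzb^*:b\in\cU(B)\}$. So this element is zero. Since $B^\omega\subset B'\cap M^\omega$, we get $\lim_\omega\|E_B(xu_{g_n}y)\|_2=0$. The sequence was arbitrary, so (1) follows.

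\smallskip
{\bf Step 2.} {\it If $\theta:\cU(B)\to\cU(\cA)$ is a homomorphism and $w\in\cM$ satisfies $wb=\theta(b)w$ for all $b$, then $w=0$.}

Put $D=\theta(\cU(B))''$ and fix $i\in I$. For $d\in D$, Lemma \ref{delta} gives $H(T_\rho d)\in D'\cap\cI$. Hence $\delta(T_\rho d)q_i(D)=0$. Letting $\rho\to1$, we get $q_i(D)\le r_i(D)$. Now Lemma \ref{wm} and Proposition \ref{key} force $w=0$.

\smallskip
{\bf Step 3.} {\it For every $v\in\mathcal V$ we have $\prod_{i\in F}(1-f_i)v=0$, and (2) holds.}

The algebras $D=vBv^*$ and $Z=v^*Bv$ lie in $B^\omega\cap\cM$. They commute with $B$, so they lie in $\cM_0$ by Step 1.

Fix $i\in I$, and let $\xi\in q_i(B)(1-f_i)\cL$ and $d\in D$. Both $\xi$ and $d\xi$ lie in $(1-f_i)\cL$, so they are flat for $B$. By \eqref{flat} and \eqref{leibniz}, for $b\in\cU(B)$,
$$\delta(d)b\xi=\delta(db)\xi=\delta(bd)\xi=\pi'(b)\delta(d)\xi.$$
Lemma \ref{decay}, applied to $B$, gives $\delta(d)\xi=0$. Thus $q_i(B)(1-f_i)\le r_i(D)$. By Proposition \ref{key}, this projection vanishes on $vM$. It is right $\cA$-linear, so
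\begin{equation}\label{local}
q_i(B)\,vf\cL\subset f_i\cL.
\end{equation}

Put $\zeta=\prod_{i\in F}(1-f_i)v$ and $\eta=f(v^*\zeta)\in L^2(\cM_0)$. Then $\langle\eta,1\rangle=\|\zeta\|^2$. For $i\in F$, the vector $\zeta$ is orthogonal to $f_i\cL$. So \eqref{local} gives $fv^*q_i(B)\zeta=0$, that is, $\eta=fv^*p_i(B)\zeta$. For $b\in\cU(B)$ and $z=v^*bv$, it follows that
$$(1-f_{i,K})z\eta=f(f_i-f_{i,K})v^*b\,p_i(B)\zeta.$$
Approximate $p_i(B)\zeta$ by a vector $p(y)$, where $p\in B'\cap\cB$ is a finite trace projection and $y\in\cM$. By \eqref{HS},
$$\|(f_i-f_{i,K})v^*b\,p(y)\|\le\|(f_i-f_{i,K})v^*p\|_{2,\Tr}\|y\|.$$
The right side does not depend on $b$, and tends to $0$ as $K$ increases to $I$. The sets $\{g:gF\subset K\}$ are finite. We conclude that $P_S(z\eta)\to z\eta$ uniformly in $z\in\cU(Z)$, as the finite sets $S$ increase to $\Gamma$.

Suppose that $\zeta\neq0$, so that $\eta\ne0$. Choose a separable $\Gamma$-invariant von Neumann algebra $\cA_0\subset\cA$ such that $Z\subset\cA_0\rtimes\Gamma$ and $\eta\in L^2(\cA_0\rtimes\Gamma)$. Popa's criterion gives $Z\prec\cA_0$ inside $\cA_0\rtimes\Gamma$. Let $\varphi:Zp\to\cA_0q$ and $w_0\neq0$ witness this. Then $w=w_0v^*$ and $\theta(b)=\varphi(v^*bvp)+1-q$ contradict Step 2. Hence $\zeta=0$.

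By Lemma \ref{escape}, $\mathcal V\subset f\cL$. A rigid set of normalizers which is not tight would give $y\in\mathcal V$ with $(1-f)y\neq0$. This proves (2).

\smallskip
{\bf Step 4.} {\it Proof of (3).}

Let $E_j$ be the conditional expectation of $A^\omega$ onto $A_{\{j\}}\bt(A_{I\setminus\{j\}})^\omega$. These expectations commute with each other and with $T_\rho$, so they preserve $\cA$. Moreover, $E_j\ge\Pi_j$. Let $\cA_1\subset\cA$ be their common fixed point algebra, and put $\cM_1=\cA_1\rtimes\Gamma\supset M$. Choose $b_n\in\cU(B)$ witnessing $B\nprec Q_i$. We claim that for $\zeta\in L^2(\cM_0)\ominus L^2(\cM_1)$ and $\zeta'\in L^2(\cM_0)$,
\begin{equation}\label{mix}
\sup_{y\in\cU(\cM_1)}|\langle b_n\zeta,\zeta'y\rangle|\to0.
\end{equation}
By linearity and density, we may assume that $\zeta,\zeta'\in\cA$ and that $E_j\zeta=0$ for some $j$. By \eqref{tail}, we may also assume that $E_k\zeta'=\zeta'$ for all $k$ outside a finite set $W$. Then $E_{\cA_1}(\zeta'^*\sigma_g(\zeta))=0$ whenever $gj\notin W$. Therefore
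$$\|E_{\cM_1}(\zeta'^*b_n\zeta)\|_2\le\|\zeta\|\,\|\zeta'\|\,\|P_{\{g\,:\,gj\in W\}}b_n\|_2\to0,$$
which proves \eqref{mix}.

If $u\in\cU(\cM_0)$ and $u^*Bu\subset\cM_1$, then $\zeta=u-E_{\cM_1}(u)$ satisfies $b_n\zeta=\zeta\,u^*b_nu$. So $u\in\cM_1$, by \eqref{mix}. This shows first that $B'\cap\cM_0\subset\cM_1$, and then that $\mathcal V\subset\cM_1$.

For finite $W$ we have $\cA_1\subset A_W\bt(A_{I\setminus W})^\omega$. Hence $R_W$ maps $L^2(\cM_1)$ into $L^2(M)$. If $v=(v_n)$ is as in (3), then $v\perp L^2(M)$, and so $\|R_Wv\|^2=\langle R_Wv,v\rangle=0$. This applies to every subsequence, which proves (3).
\end{proof}

\section{Groups measure equivalent to a product}

In this section we assume \eqref{H}. Let $\Gamma_1<\Gamma$ be measure equivalent to $G=G_1\times G_2$, where $G_1$ is non-amenable and $G_2$ is infinite. Thus $\Gamma_1$ and $G$ have commuting measure preserving actions on a space $\Omega$, each with a fundamental domain of finite measure. Let $Y$ be such a domain for $\Gamma_1$, normalized to have measure one. Define the action $G\car Y$ and the cocycle $\alpha:G\times Y\to\Gamma_1$ by $h\cdot y=\alpha(h,y)hy\in Y$.

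The skew product action of $G$ on $Y\times\Gamma_1$ is isomorphic to $G\car\Omega$. In particular, it has a fundamental domain, and $\alpha(h,\cdot)\to\infty$ in measure as $h\to\infty$.

\subsection{Spectral gap.}
The next lemma is Popa's spectral gap argument \cite{Po06}, with the refinement for large stabilizers from \cite[Theorem 3.1]{BV12}. Its use across a measure equivalence is due to \cite{Dr17}.

\begin{lemma}\label{gap}
Let $\gamma:\Gamma_1\to\cU(N\bt M)$ be a homomorphism. Assume that the resulting representation of $\Gamma_1\times\Gamma_1$ on the $(N\bt M)$-bimodule $L^2(N)\otimes\big(L^2(M)\otimes L^2(M)\big)$ is tempered. Then
$$\lim_{\rho\to1}\ \sup_{k\in G_2}\int_Y\ell_\rho(\gamma_{\alpha(k,y)})^2\,dy=0.$$
\end{lemma}

\begin{proof}
For finite $J\subset I$, put $\mathcal D_J=\bigotimes_{j\in J}\big(L^2(\tilde A_{\{j\}})\ominus L^2(A_{\{j\}})\big)\otimes L^2(A_{I\setminus J})$. Let $\cK\subset L^2(\tilde M)$ be the sum of the spaces $u_g\mathcal D_J$ with $g\in\Gamma$ and $|J|\ge\kappa$. This $M$-bimodule is a direct sum of bimodules induced from the algebras $A\rtimes\{g:gJ=J\}$, which are amenable by \eqref{H}. So $\cK$ is weakly contained in the coarse bimodule. Hence the representation of $\Gamma_1\times\Gamma_1$ on $L^2(N)\otimes\cK$ is tempered.

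For $k\in G_2$, define a representation of $G_1$ on $L^2(Y;L^2(N)\otimes\cK)$ by
$$(\pi_k(h)\eta)(h\cdot y)=\gamma_{\alpha(h,k\cdot y)}\,\eta(y)\,\gamma_{\alpha(h,y)}^*.$$
It is weakly contained in the Koopman representation of a skew product on $Y\times\Gamma_1\times\Gamma_1$ which has a fundamental domain. So $\pi_k$ is tempered. Since $G_1$ is non-amenable, there are a finite set $S\subset G_1$ and $C>0$, independent of $k$ and $\rho$, with $\|\eta\|\le C\sum_{h\in S}\|\pi_k(h)\eta-\eta\|$ for all $\eta$.

Let $\eta_k(y)$ be the projection of $\iota_\rho(\gamma_{\alpha(k,y)})$ onto $L^2(N)\otimes\cK$. For $h\in G_1$ we have
\begin{equation}\label{comm}
\alpha(k,h\cdot y)=\alpha(h,k\cdot y)\,\alpha(k,y)\,\alpha(h,y)^{-1}.
\end{equation}
Therefore $\|\pi_k(h)\eta_k-\eta_k\|^2\le4\int_Y\ell_\rho(\gamma_{\alpha(h,y)})^2dy$. It follows that $\sup_k\|\eta_k\|\to0$ as $\rho\to1$.

Let $m_k(n)$ be the integral over $Y$ of the squared norm of the length $n$ part of $\gamma_{\alpha(k,y)}$. Then $\|\eta_k\|^2=\sum_nm_k(n)\beta_\rho(n)$, where $\beta_\rho(n)$ is the probability that a binomial variable with parameters $(n,1-\rho^2)$ is at least $\kappa$. For fixed $\rho$, we have $\beta_\rho(n)\to1$ as $n\to\infty$. Hence $\sup_k\sum_{n\ge n_0}m_k(n)\to0$ as $n_0\to\infty$, which gives the conclusion.
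\end{proof}

\subsection{Cocycle superrigidity.}
For almost malnormal $\Sigma$, the following theorem is proved in \cite[Section 4]{Dr17}. The new difficulty is that $G_2$ may fail to mix some of the coordinates.

\begin{theorem}\label{cocycle}
Assume that $\Gamma_1=\Gamma$. Then every cocycle $w:\Gamma\times X\to\Lambda$ into a countable group is cohomologous to a homomorphism.
\end{theorem}

\begin{proof}
For $J\subset I$ and $\tilde x=(x,x',\varepsilon)\in\tilde X$, let $x^J$ be obtained from $x$ by replacing $x_j$ with $x'_j$ for those $j\in J$ with $\varepsilon_j=1$. Define unitaries on $L^2(\tilde X;\ell^2\Lambda)$ by
$$(U(g,J)\xi)(g\tilde x)=w(g,x^J)\,\xi(\tilde x)\,w(g,x)^{-1}.$$
They satisfy $U(g_1g_2,J)=U(g_1,g_2J)U(g_2,J)$. Put $d_\rho(g,J)=\|U(g,J)\delta_e-\delta_e\|$. Let $m_g(S)$ be the squared norm of the part with support $S$ of the function $x\mapsto\delta_{w(g,x)}$. Then
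\begin{equation}\label{sample}
d_\rho(g,J)^2=2\sum_Sm_g(S)\big(1-\rho^{|S\cap J|}\big).
\end{equation}
In particular, $d_\rho(g,\cdot)$ is increasing and subadditive.

The unitaries $\gamma_g=u_g\,w(g,\cdot)\in L(\Lambda)\bt M$ satisfy the assumption of Lemma \ref{gap}, the representation in question being a multiple of the regular one. Hence
$$\epsilon_\rho:=\sup_{k\in G_2}\|d_\rho(\alpha(k,\cdot),I)\|_{L^2(Y)}\to0\quad\text{as }\rho\to1.$$

\smallskip
{\bf Step 1.} Let $G$ act on $Y\times I$ through $\alpha$. Remove the essential union of all $G_2$-invariant sets of finite measure, and let $J(y)\subset I$ be the fiber over $y$ of what remains. Since $G_2$ is normal, $J(h\cdot y)=\alpha(h,y)J(y)$ for $h\in G$.

The sets $J(y)$ are not almost all empty. Indeed, suppose that $Y\times I$ were a union of $G_2$-invariant sets of finite measure. The fibers of such sets have invariant finite cardinalities. Taking fiberwise products, we would get the same property for $Y\times I^F$. Since $\Sigma_F=\{e\}$, this space contains a copy of $Y\times\Gamma$, on which the infinite group $G_2$ has a fundamental domain. This is a contradiction.

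\smallskip
{\bf Step 2.} {\it We have $\|d_\rho(\alpha(h,\cdot),J(\cdot))\|_{L^2(Y)}\le3\epsilon_\rho$ for all $h\in G$.}

It suffices to prove the bound $2\epsilon_\rho$ for $h\in G_1$. Given $t>0$, choose a finite $W\subset I$ with $\|d_\rho(\alpha(h,\cdot),I\setminus W)\|_{L^2(Y)}\le t$. Put $W(y)=W\cap J(y)$. The group $G_2$ has no non-zero invariant $L^2$-function on $\{(y,j):j\in J(y)\}$. So there is $k\in G_2$ such that $\alpha(k,y)W(y)\cap W=\emptyset$ outside a set of measure $t^2$. By \eqref{comm},
$$d_\rho(\alpha(h,y),W(y))\le d_\rho(\alpha(k,h\cdot y),I)+d_\rho\big(\alpha(h,k\cdot y),\alpha(k,y)W(y)\big)+d_\rho(\alpha(k,y),I).$$
The middle term has $L^2$-norm at most $3t$. Hence $\|d_\rho(\alpha(h,\cdot),J(\cdot))\|_{L^2(Y)}\le2\epsilon_\rho+4t$. Now let $t\to0$.

\smallskip
{\bf Step 3.} {\it We have $\sup_{g\in\Gamma}d_\rho(g,I)\to0$ as $\rho\to1$.}

By Step 2 and convexity, there is a measurable map $c$ from $Y$ to the unit ball of $L^2(\tilde X;\ell^2\Lambda)$ with
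$$c(h\cdot y)=U(\alpha(h,y),J(y))c(y)\quad\text{and}\quad\|c-\delta_e\|_{L^2(Y)}\le3\epsilon_\rho.$$
Extend $J$ and $c$ to $\Omega$ by $J(gy)=gJ(y)$ and $c(gy)=U(g,J(y))c(y)$. The extensions are $G$-invariant. So $J$ and $\varphi_\rho:=\|c-\delta_e\|\le2$ descend to the pmp $\Gamma$-space $Z=\Omega/G$.

Since $\varphi_\rho(gy)\le d_\rho(g,I)+\varphi_\rho(y)$, we have $\varphi_\rho\to0$ in measure on each set $gY$, hence in $L^2(Z)$. Also, $d_\rho(g,J(z))\le\varphi_\rho(z)+\varphi_\rho(gz)$. Thus $\sup_g\int_Zd_\rho(g,J(z))^2dz\to0$.

By Step 1 and transitivity, every point of $I$ lies in $J(z)$ with the same probability $2t>0$. For any finite $S$, it follows that $|S\cap J(z)|\ge t|S|$ with probability at least $t$. By \eqref{sample}, $\int_Zd_\rho(g,J(z))^2dz\ge t\,d_{\rho^t}(g,I)^2$. This proves Step 3.

\smallskip
{\bf Step 4.} We conclude by Popa's method \cite{Po05}. Take $\rho=1-1/n$ with $\sup_gd_\rho(g,I)\le1/4$. The closed convex hull of $\{U(g,I)\delta_e\}$ contains an invariant vector $\xi$ with $\|\xi-\delta_e\|\le1/4$. Its values are non-negative functions on $\Lambda$ of sum at most one. The set where $\xi(\tilde x)$ takes a value greater than $1/2$ is invariant and non-null, hence conull. The point where this value is taken is unique. It defines a cohomology between $w(g,x)$ and $w(g,x^I)$ over $\tilde X$.

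Now take independent points $x,x'\in X$, and color $I$ independently and uniformly with $n$ colors. Pass from $x$ to $x'$ by changing one color at a time. Each step is a copy of the resampling above. So $w(g,x)$ and $w(g,x')$ are cohomologous over $X'\times X'$, where $X'=X\times\{1,\dots,n\}^I$.

We use two facts from \cite[Section 3]{Po05} (see also \cite[Section 3]{Fu06}), valid for countable targets. First, a cocycle over a weakly mixing action whose two lifts to the square are cohomologous is cohomologous to a homomorphism. Second, a cohomology between two cocycles over $X$, defined on the product of $X$ with a weakly mixing action, depends only on the point of $X$. Applied in turn, they finish the proof.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{C}.}
Let $M=B\rtimes\Lambda$ be a group measure space decomposition, with canonical unitaries $v_\lambda$. Suppose towards a contradiction that $B\nprec A$.

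\begin{lemma}\label{nogroup}
Let $\mathcal G\subset\cU(N\bt M)$ be a rigid subgroup. Assume that each $U\in\mathcal G$ has the form $U=\sum_\lambda U_\lambda\otimes v_\lambda$, where the $U_\lambda\in L^2(N)$ are pairwise orthogonal. Then there is no sequence $U^n\in\mathcal G$ with $\|U^n_\lambda\|_2\to0$ for all $\lambda$.
\end{lemma}

\begin{proof}
Suppose that $(U^n)$ is such a sequence. By orthogonality, every bounded operator $T$ defined on $L^2(M)$ satisfies
\begin{equation}\label{diag}
\|(1\otimes T)U\|^2=\sum_\lambda\|U_\lambda\|_2^2\,\|Tv_\lambda\|^2.
\end{equation}
Given $\epsilon>0$, choose $\rho_k$, $k\geq 1$, with $\ell_{\rho_k}(U)^2\le\epsilon4^{-k}$ for all $U\in\mathcal G$. Let $S$ be the set of $\lambda$ such that $\ell_{\rho_k}(v_\lambda)^2\le2^{-k}$ for all $k$. Then $\{v_\lambda:\lambda\in S\}$ is rigid. By \eqref{diag}, $\sum_{\lambda\notin S}\|U_\lambda\|_2^2\le\epsilon$ for all $U\in\mathcal G$. Parts (2) and (3) of Theorem \ref{dich}, together with \eqref{diag}, now show that
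\begin{equation}\label{far}
\mathcal G\text{ is tight, and }\|R_WU^n\|_2\to0\text{ for every finite }W\subset I.
\end{equation}

Fix $\rho$ with $\ell_\rho\le1/2$ on $\mathcal G$, and write $\iota=\iota_\rho$. By convexity, there is a non-zero $c\in N\bt\tilde M$ with $\iota(U)c=cU$ for all $U\in\mathcal G$. Given $\epsilon>0$, choose a finite sum $c'$ of elements $y\otimes u_ga$, with $a\in\tilde A$ depending on finitely many coordinates, such that $\|c-c'\|_2\le\epsilon$.

For a finite $W\subset I$, let $\tilde R_W\le\tilde P_W$ be the projections of $L^2(N\bt\tilde M)$ onto the closed spans of the elements $y\otimes u_ga$ with $a\in\tilde A_W$ and with $a\in\tilde A_W\bt A_{I\setminus W}$, respectively. Since $\mathcal G$ is tight, we can choose $W$ so large that $\tilde R_Wc'=c'$ and
$$\|\tilde P_W(cU)\|_2\ge\|c\|_2-3\epsilon\quad\text{for all }U\in\mathcal G.$$

On the other hand, $\iota(U)c'$ lies in the closed span of the $y\otimes u_ga$ with $a\in\tilde A_W\bt\iota(A_{I\setminus W})$. Since $E_A\iota=T_\rho$, on this space we have $\|\tilde P_W\xi\|\le\rho\|\xi\|+\|\tilde R_W\xi\|$. Moreover, for $a\in\tilde A_W$,
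$$\tilde R_W\big(\iota(U^n)(y\otimes u_ga)\big)=\iota(R_{gW}U^n)(y\otimes u_ga),$$
which tends to $0$ by \eqref{far}. Since $\iota(U^n)c=cU^n$, we obtain $\|c\|_2-3\epsilon\le\rho(\|c\|_2+\epsilon)+\epsilon$. This is false for small $\epsilon$.
\end{proof}

Let $\Delta:M\to M\bt M$ be the comultiplication. Then
$$\Delta(u_g)=\sum_\lambda E_B(u_gv_\lambda^*)v_\lambda\otimes v_\lambda.$$
The first legs are pairwise orthogonal. By Theorem \ref{dich}(1), each of them tends to $0$ as $g\to\infty$.

{\it Case (1).} Let $\Gamma_0<\Gamma$ be infinite with the relative property (T). For $\rho\to1$, the vector $1$ is almost invariant under the representations $\xi\mapsto\iota_\rho(\Delta(u_g))\xi\Delta(u_g)^*$ of $\Gamma$. So the group $\{\Delta(u_g):g\in\Gamma_0\}$ is rigid. This contradicts Lemma \ref{nogroup}.

{\it Case (2).} Let $\Gamma_1$, $G$ and $\alpha$ be as in Section 5. We check that $\gamma_g=\Delta(u_g)$ satisfies the assumption of Lemma \ref{gap}, with $N=M$. As an $M$-bimodule through $\Delta$, the space in that lemma is a multiple of $L^2(M)\otimes\ell^2\Lambda\otimes\ell^2\Lambda$. The latter is isomorphic to $L^2(M)\otimes_BL^2(M)\otimes_BL^2(M)$, via
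$$v_\lambda\otimes_B\xi\otimes_Bv_\mu\mapsto v_\lambda\xi v_\mu\otimes\delta_\lambda\otimes\delta_\mu.$$
Since $B$ is amenable, this bimodule is weakly contained in the coarse one, and the representation is tempered.

Now put $N=(L^\infty(Y)\rtimes G_2)\bt M$, and let $w_k$ be the canonical unitaries of the crossed product. The elements
$$U^k=\sum_{g\in\Gamma_1}w_k1_{\{\alpha(k,\cdot)=g\}}\otimes\Delta(u_g),\qquad k\in G_2,$$
form a group of unitaries in $N\bt M$, which is rigid by Lemma \ref{gap}. Their coefficients $U^k_\lambda$ are pairwise orthogonal, and
$$\|U^k_\lambda\|_2^2=\int_Y\|E_B(u_{\alpha(k,y)}v_\lambda^*)\|_2^2\,dy\to0\quad\text{as }k\to\infty.$$
This again contradicts Lemma \ref{nogroup}.

In both cases $B\prec A$, so $B$ and $A$ are unitarily conjugate.\qed

\subsection{Proofs of Theorems \ref{A} and \ref{B} and of Corollary \ref{D}.}
The actions are free and weakly mixing. By Theorem \ref{C} and \cite{Si55}, only OE-superrigidity remains to be checked.

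For Theorem \ref{A}, we use the following case of \cite[Corollary 1.3]{Dr15}. Let $\Gamma$ be icc, and let $\Gamma_0$ be an infinite normal subgroup with the relative property (T) and with no finite orbit on $I$. Then all free actions coinduced from $\Sigma$ are OE-superrigid. In our situation, if $\Gamma_0$ had a finite orbit, then by normality all its orbits would be finite. The trivial group $\Gamma_0\cap\Sigma_F$ would then have finite index in $\Gamma_0$, which is absurd.

For Theorem \ref{B}, we combine Theorem \ref{cocycle} with \cite[Theorem 5.6]{Po05}. By the latter, a free weakly mixing action of an icc group is OE-superrigid if all its cocycles into countable groups are cohomologous to homomorphisms.

In Corollary \ref{D}, the group $\Gamma$ is icc and Zariski dense, by Borel's density theorem. Let $H$ be the Zariski closure of $\Sigma$. The intersection of the $\Gamma$-conjugates of $H$ is a normal algebraic subgroup, and it is already the intersection of finitely many of them. It is trivial if $G$ is simple and $H$ is proper. It is also trivial if $\Sigma$ is amenable, since $H$ is then virtually solvable by the Tits alternative. So $\Sigma$ has a finite base. If $G$ is simple, $\Gamma$ has property (T) and Theorem \ref{A} applies. Otherwise, $\Gamma$ is measure equivalent to a product of lattices in the factors of $G$, and Theorem \ref{B} applies.\qed

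\subsection{Proof of Proposition \ref{E}.}\label{sharp}
In both examples $\Sigma$ acts trivially on $X_0=[0,1]$. Since $I$ is infinite and $\Gamma\car I$ is faithful, the action on $X$ is free and ergodic.

(1) We use the mechanism of Connes and Jones \cite{CJ82}. Let $\Gamma_0$ be an infinite icc property (T) group, and let $S_\infty$ be the group of finitely supported permutations of $\mathbb N$. Let $\Gamma=\Gamma_0\times S_\infty$ act on $I=\Gamma_0\times\mathbb N$. This action is faithful and transitive, with amenable stabilizers.

The transpositions $(n,n+1)$ and $(n+1,n+2)$ define two central sequences in $M=L^\infty(X)\rtimes\Gamma$ which do not asymptotically commute. By \cite{McD69}, $M\cong M\bt R$, where $R$ is the hyperfinite II$_1$ factor. So $M$ also arises from a free ergodic action of $\Gamma\times\mathbb Z$. This group is not icc, hence not isomorphic to $\Gamma$.

(2) By \cite[Theorem 1.2]{CIOS21}, there is a property (T) group $\Gamma$ with a normal subgroup $L=\bigoplus_{h\in H}\langle s_h\rangle$ such that each $s_h$ has order two, $H=\Gamma/L$ is a non-trivial torsion-free hyperbolic group, and $gs_hg^{-1}=s_{gh}$. Both $H$ and $\Gamma$ are icc. Let $\Sigma=\bigoplus_{h\neq e}\langle s_h\rangle$. Then $\Sigma_I=\{e\}$ and the map $I\to H$ is two-to-one. The element $s_h$ exchanges the two points $h',h''$ above $h$ and fixes all other points.

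Let $z_h\in A$ be the sign of $x_{h'}-x_{h''}$. The $z_h$ and $u_{s_h}$ generate commuting copies of $M_2(\mathbb C)$, and $A\rtimes L=A^L\bt\bigotimes_hM_2(\mathbb C)$. Let $\beta$ be the identity on $A^L$ and $\operatorname{Ad}\exp(\mathrm i\pi u_{s_h}/4)$ on the factor with index $h$. This automorphism fixes every $u_{s_h}$ and commutes with every $\operatorname{Ad}u_g$. So it extends to an automorphism of $M$ fixing all $u_g$, and $M=\beta(A)\rtimes\Gamma$. Finally, $\beta(z_h)\in\cU(A)u_{s_h}$ and $s_h\to\infty$ as $h\to\infty$. Hence $\beta(A)\nprec A$.\qed

\end{document}
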